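# A short proof of the initialization theorem for low rank phase retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaswani, Nayer and Eldar proved that a two-stage spectral method approximately recovers a low rank matrix from phaseless Gaussian measurements of its columns. We give a short, self-contained proof for the same algorithm. Conditionally on all the measurements, the mean of the spectral matrix has exactly the right leading eigenspace, provided one scalar per column is positive. As a result, both stages follow from one proposition, whose only concentration tool is the scalar Bernstein inequality. The argument also gives a stronger theorem.

## 1. The theorem

Let $X=[x_1,\dots,x_q]\in\mathbb R^{n\times q}$ be a fixed matrix of rank $r\ge1$. Let the columns of $U$ be an orthonormal basis of its range, and let $\lambda_{\max},\lambda_{\min}$ be the extreme nonzero eigenvalues of $XX^\top/q$. Put
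$$
\kappa=\frac{\lambda_{\max}}{\lambda_{\min}},\qquad
\rho=\frac{\max_k\|x_k\|^2}{\frac1q\sum_k\|x_k\|^2},\qquad
\mu=\frac{\max_k\|x_k\|^2}{\lambda_{\min}}.
$$
Taking the trace of $XX^\top/q$ shows that $1\le\mu\le\rho\kappa r$. Matrix norms are operator norms, and errors are measured by
$$
\mathrm{SE}(\hat U,U)=\|(I-\hat U\hat U^\top)U\|,\qquad
\operatorname{dist}(x,\hat x)=\min_\pm\|x\pm\hat x\|.
$$
We assume $n\ge2$, since Theorem 1 is vacuous for $n=1$.

Let $a_{ik}$ ($i\le m$, $k\le q$) and $\tilde a_i$ ($i\le\tilde m$) be independent $N(0,I_n)$ vectors. We observe $y_{ik}=(a_{ik}^\top x_k)^2$ and $\tilde y_{ik}=(\tilde a_i^\top x_k)^2$. The algorithm analysed in [1] has two stages.

**Stage 1.** Let $\hat U$ consist of $r$ leading orthonormal eigenvectors of
$$
Y_U=\frac1{mq}\sum_{i,k}\mathbf 1\Big\{y_{ik}\le\frac9m\sum_j y_{jk}\Big\}\,y_{ik}\,a_{ik}a_{ik}^\top .
$$

**Stage 2.** For each $k$, let $\hat v_k$ be a leading unit eigenvector of
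$$
Y_k=\frac1{\tilde m}\sum_i\tilde y_{ik}\,\hat U^\top\tilde a_i\tilde a_i^\top\hat U .
$$
Output $\hat x_k=\hat\nu_k\hat U\hat v_k$, where $\hat\nu_k=(\frac1{\tilde m}\sum_i\tilde y_{ik})^{1/2}$.

Here is the main theorem of [1], with its unspecified constants quantified.

**Theorem 1** ([1, Theorem 3.2]). *For every $c_0>0$ there is a constant $C_0$ with the following property. Suppose that $r\le c_0n^{1/5}$, $0<\varepsilon<1$, and*
$$
\tilde m\ge\frac{C_0\sqrt n}{\varepsilon^2},\qquad
m\ge\frac{C_0\kappa^2r^4\log n\,\log^2\tilde m}{\varepsilon^2},\qquad
mq\ge\frac{C_0\rho^2\kappa^2nr^4\log^2\tilde m}{\varepsilon^2}.
$$
*Then, with probability at least $1-4e^{-n}-32q/n^4$,*
$$
\mathrm{SE}(\hat U,U)\le\frac{\varepsilon}{r\log\tilde m}
\qquad\text{and}\qquad
\operatorname{dist}(x_k,\hat x_k)^2\le\varepsilon\|x_k\|^2\quad\text{for all }k.
$$
*In particular, $\sum_k\operatorname{dist}(x_k,\hat x_k)^2\le\varepsilon\sum_k\|x_k\|^2$. If $q=O(n^2)$, the failure probability is $O(n^{-2})$.*

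### Previous work

The only earlier proof of Theorem 1 that I know is the original one. It uses ten lemmas, which also cover a variant with random $X$, and it treats the two stages by different methods.

- For Stage 1, following Chen and Candès [2, Appendix C], it sandwiches $Y_U$ between two matrices with deterministic thresholds. It proves concentration for both and bounds the difference of their means.
- For Stage 2, it splits $Y_k$ into a main term and two error terms. The main term is handled as in [3], by entrywise truncation, matrix Bernstein and a bias estimate. The error terms need a matrix Cauchy–Schwarz inequality and further concentration bounds.

Later papers on low rank phase retrieval [4, 5] change the estimator. They use one global threshold, which depends on the incoherence and condition number, and an iterative solver for the columns. Their subspace analysis still rests on a sandwich.

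The closest simplification concerns the *linear* problem, where signs are observed [6, 7]. There the threshold is computed from a separate sample. Conditioning on that threshold gives a mean with the correct column space. This does not cover the algorithm above, whose measurements are phaseless and whose thresholds come from the same sample.

### What is new

We condition on the entire array of measurements. This makes every truncation decision deterministic while leaving the measurement vectors independent. We then compare each spectral matrix with its conditional mean, and we need only a constant lower bound on the coefficients in that mean. The sandwich, both bias estimates, matrix Bernstein and the two error terms disappear. Stage 2 becomes a one-column instance of the proposition used for Stage 1.

The underlying splitting of a Gaussian vector, along and orthogonal to the signal, is standard for a single signal; see [8, 9]. The resulting eigenspace property goes back to principal Hessian directions [10]. The contribution here is the unified proof, together with the following strengthening of Theorem 1.

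**Theorem 2.** *There is an absolute constant $C$ such that the following hold for every rank $r$ and every $0<\delta\le1/2$.*

*(a) If $m\ge C\log n$ and $mq\ge C\mu^2n/\delta^2$, then $\mathrm{SE}(\hat U,U)\le\delta$ with probability at least $1-2e^{-n}-2q/n^4$.*

*(b) Run Stage 2 with any fixed $n\times r$ matrix $\hat U$ that has orthonormal columns and satisfies $\mathrm{SE}(\hat U,U)\le\delta$. If*
$$
\tilde m\ge C(r+\log n)\log^4(n\tilde m)/\delta^2,
$$
*then, with probability at least $1-8q/n^4$, we have $\operatorname{dist}(x_k,\hat x_k)\le3\delta\|x_k\|$ for all $k$.*

The condition on $mq$ in (a), with $\rho\kappa r$ in place of $\mu$, already appears in [1, Corollary 3.3]. That corollary also requires $m\gtrsim\kappa^2r^2\log n/\delta^2$, where we require only $m\gtrsim\log n$. In (b), the error is linear in $\delta$, whereas the bound in [1] contains $\sqrt{\delta r\log\tilde m}$. Consequently, for squared relative column error $\varepsilon$, the requirement on $mq$ drops to $mq\gtrsim\rho^2\kappa^2nr^2/\varepsilon$.

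## 2. Three textbook facts

The first two facts are in [11], and the third is a form of the Davis–Kahan theorem [12]. We include proofs for completeness.

**Fact 1 (Bernstein).** *There is an absolute $c>0$ with the following property. Let $Z_1,\dots,Z_N$ be independent, with $|Z_j|\le K(1+\zeta_j^2)$ for standard normal variables $\zeta_j$. Then, for $0<\eta\le1$,*
$$
\mathbb P\Big(\Big|\frac1N\sum_j(Z_j-\mathbb EZ_j)\Big|>K\eta\Big)\le2e^{-c\eta^2N}.
$$

*Proof.* Take $K=1$, so that $|Z_j-\mathbb EZ_j|\le3+\zeta_j^2$. Since $e^t\le1+t+t^2e^{|t|}$, for $|\theta|\le1/4$ we have $\mathbb Ee^{\theta(Z_j-\mathbb EZ_j)}\le e^{b\theta^2}$, where $b=\mathbb E[(3+\zeta_1^2)^2e^{(3+\zeta_1^2)/4}]\in[9,\infty)$. Apply the Chernoff bound with $\theta=\pm\eta/(2b)$. ∎

**Fact 2 (net).** *There is a set $\mathcal N$ of at most $9^d$ unit vectors in $\mathbb R^d$ such that $\|H\|\le2\max_{z\in\mathcal N}|z^\top Hz|$ for every symmetric $d\times d$ matrix $H$.*

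*Proof.* Take a maximal $1/4$-separated subset of the sphere. Comparing volumes of balls of radii $1/8$ and $9/8$ bounds its size. Moving a unit vector to its nearest net point changes the quadratic form by at most $\|H\|/2$. ∎

**Fact 3 (perturbation).** *Let $S\succeq0$ have rank $\ell$ and least positive eigenvalue $\sigma$, and let $W$ be an orthonormal basis of its range. If $H$ is symmetric and $\hat W$ consists of $\ell$ leading orthonormal eigenvectors of $S+H$, then $\mathrm{SE}(\hat W,W)\le2\|H\|/\sigma$.*

*Proof.* Put $Q=I-\hat W\hat W^\top$. By Weyl's inequality, the remaining eigenvalues of $S+H$ have modulus at most $\|H\|$. Thus $\|Q(S+H)\|\le\|H\|$, and so $\sigma\|QW\|\le\|QS\|\le2\|H\|$. ∎

## 3. One proposition for both stages

Let $x_1,\dots,x_q\in\mathbb R^n$ satisfy $\|x_k\|^2\le D$, and let $a_{ik},y_{ik}$ be as above. Write $x_k=\|x_k\|u_k$ with $u_k$ a unit vector, chosen arbitrarily if $x_k=0$. The normalized measurements
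$$
s_{ik}=(a_{ik}^\top u_k)^2
$$
are independent squares of standard normal variables, and $y_{ik}=\|x_k\|^2s_{ik}$.

Let $\chi_{ik}\in\{0,1\}$ be arbitrary measurable functions of the whole array $s=(s_{ik})$. They record which measurements are kept. For a fixed $n\times d$ matrix $V$ with orthonormal columns, put
$$
Y=\frac1{mq}\sum_{i,k}\chi_{ik}\,y_{ik}\,V^\top a_{ik}a_{ik}^\top V,
\qquad
G=\frac1q\sum_kV^\top x_kx_k^\top V.
$$
Suppose $G$ has rank $\ell\ge1$ and least positive eigenvalue $\lambda$. Let $W$ be an orthonormal basis of its range, and let $\hat W$ consist of $\ell$ leading orthonormal eigenvectors of $Y$. Set $c_1=c/64^2$.

**Proposition 3.** *For $T\ge1$, let $A_T$ be the event that*
$$
\mathbf 1\{s_{ik}\le8\}\le\chi_{ik}\le\mathbf 1\{s_{ik}\le T\}\qquad\text{for all }i,k.
$$
*Then, for $0<\eta\le1$,*
$$
\mathbb P\Big(\mathrm{SE}(\hat W,W)>\frac{16DT^2\eta}{\lambda}\Big)
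\le\mathbb P(A_T^c)+2qe^{-c_1m}+2\cdot9^de^{-c\eta^2mq}.
$$

*Proof.* **The conditional mean.** Write $a_{ik}=\pm\sqrt{s_{ik}}\,u_k+h_{ik}$. The signs are uniform, $h_{ik}\sim N(0,I-u_ku_k^\top)$, and all the signs and $h_{ik}$ are independent of each other and of $s$. Given $s$, the $a_{ik}$ are therefore independent, with
$$
\mathbb E[a_{ik}a_{ik}^\top\mid s]=I+(s_{ik}-1)u_ku_k^\top .
$$
Hence $\mathbb E[Y\mid s]=\gamma I+S$, where $\gamma$ is a scalar depending on $s$ and
$$
S=\frac1q\sum_k\beta_k\,V^\top x_kx_k^\top V,
\qquad
\beta_k=\frac1m\sum_i\chi_{ik}\,s_{ik}(s_{ik}-1).
$$
Put $H=Y-\mathbb E[Y\mid s]$. Then $Y$ and $S+H$ have the same leading eigenvectors.

**The signal.** Let $\phi(t)=t(t-1)\mathbf 1\{t\le8\}$. On $A_T$ we have $\beta_k\ge\frac1m\sum_i\phi(s_{ik})$, because terms with $s_{ik}>8$ are nonnegative. For $t\ge0$,
$$
|\phi(t)|\le7t,\qquad \phi(t)\ge t^2-t-t^4/64 .
$$
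The first, second and fourth moments of $s_{ik}$ are $1$, $3$ and $105$, so $\mathbb E\phi(s_{ik})\ge23/64$.

Apply Fact 1 with $K=7$ and $1/64$ in place of $\eta$. Outside an event of probability at most $2qe^{-c_1m}$, all $q$ averages $\frac1m\sum_i\phi(s_{ik})$ are at least $16/64$. If $A_T$ also holds, every $\beta_k\ge1/4$, and therefore
$$
\operatorname{range}S=\operatorname{range}G,\qquad S\succeq G/4. \tag{1}
$$

**The noise.** Condition on any value of $s$ for which $A_T$ holds, and fix a unit vector $z\in\mathbb R^d$. For each $k$, choose a unit vector $p_k\perp u_k$ with $Vz\in\operatorname{span}(u_k,p_k)$. Then $\zeta_{ik}=a_{ik}^\top p_k$ is conditionally standard normal, and $(a_{ik}^\top Vz)^2\le s_{ik}+\zeta_{ik}^2$. Consequently
$$
0\le\chi_{ik}\,y_{ik}\,(a_{ik}^\top Vz)^2\le DT(T+\zeta_{ik}^2)\le DT^2(1+\zeta_{ik}^2).
$$
These $mq$ variables are conditionally independent, and $z^\top Hz$ is their centered average. By Fact 1 and a union bound over the net of Fact 2,
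$$
\|H\|\le2DT^2\eta \tag{2}
$$
except with conditional probability at most $2\cdot9^de^{-c\eta^2mq}$. This bound is uniform over such $s$, so we may average over $s$.

When (1) and (2) hold, Fact 3 gives $\mathrm{SE}(\hat W,W)\le 2\|H\|/(\lambda/4)\le16DT^2\eta/\lambda$. ∎

## 4. Proofs of the theorems

### Proof of Theorem 2(a)

Let $\bar s_k=\frac1m\sum_is_{ik}$. Apply Proposition 3 with
$$
V=I_n,\quad D=\max_k\|x_k\|^2,\quad \chi_{ik}=\mathbf 1\{s_{ik}\le9\bar s_k\},\quad T=10,\quad \eta=\frac{\delta}{1600\mu}.
$$
Then $Y=Y_U$, we may take $W=U$, and $D/\lambda=\mu$.

The event $A_{10}$ holds whenever $|\bar s_k-1|\le1/9$ for every $k$. So Fact 1 gives $\mathbb P(A_{10}^c)\le2qe^{-c_1m}$, and
$$
\mathbb P\big(\mathrm{SE}(\hat U,U)>\delta\big)\le4qe^{-c_1m}+2\cdot9^ne^{-c\eta^2mq}.
$$
For large $C$, the hypotheses give $c_1m\ge5\log n$ and $c\eta^2mq\ge4n$. The right side is then at most $2q/n^4+2e^{-n}$. ∎

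### Proof of Theorem 2(b)

Fix a column $x=x_k$ and drop the index from $\hat x_k,\hat v_k,\hat\nu_k$. If $x=0$ then $\hat x=0$, so by scaling we may assume $\|x\|=1$. Put $g=\hat U^\top x$. Since $\mathrm{SE}(\hat U,U)\le\delta$, we have $\|g\|^2\ge1-\delta^2\ge1/2$.

Apply Proposition 3 to this single column and the $\tilde m$ vectors $\tilde a_i$, with
$$
V=\hat U,\quad D=1,\quad \chi\equiv1,\quad T=8\log(n\tilde m),\quad \eta=\frac{\delta}{32T^2}.
$$
Now $Y=Y_k$, $G=gg^\top$ and $\lambda=\|g\|^2$. The Gaussian tail bound gives $\mathbb P(A_T^c)\le2\tilde me^{-T/2}\le2n^{-4}$. The proposition, together with Fact 1 applied to $\hat\nu^2$, yields
$$
\mathrm{SE}\big(\hat v,g/\|g\|\big)\le\delta,\qquad|\hat\nu^2-1|\le\delta, \tag{3}
$$
except with probability at most
$$
2n^{-4}+2e^{-c_1\tilde m}+2\cdot9^re^{-c\eta^2\tilde m}+2e^{-c\delta^2\tilde m}.
$$
For large $C$, the hypothesis gives $c_1\eta^2\tilde m\ge4(r+\log n)$. Since $\eta\le\delta\le1$, each of the four terms is at most $2n^{-4}$.

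Under (3), the unit vector $w=\hat U\hat v$ satisfies
$$
|w^\top x|=|\hat v^\top g|\ge\sqrt{1-\delta^2}\,\|g\|\ge1-\delta^2 .
$$
Hence $\operatorname{dist}(x,w)^2=2-2|w^\top x|\le2\delta^2$. Also $\|\hat x-w\|=|\hat\nu-1|\le\delta$. Therefore $\operatorname{dist}(x,\hat x)\le3\delta$. A union bound over the $q$ columns finishes the proof. ∎

### Proof of Theorem 1

Take $C_0\ge\max(3,9C)$, so that $\log\tilde m\ge1$ and $n\le\tilde m^2$. Since $\mu\le\rho\kappa r$, Theorem 2(a) applies with
$$
\delta_1=\frac{\varepsilon}{3r\log\tilde m}.
$$
This gives the subspace bound.

The matrix $\hat U$ is independent of the $\tilde a_i$. We may therefore condition on it and apply Theorem 2(b) with $\delta_2=\sqrt\varepsilon/3\ge\delta_1$, which gives the column bounds. To check the hypothesis of (b), use
$$
r+\log n\le(c_0+4)n^{1/4},\qquad
\log(n\tilde m)\le3\log\tilde m\le24\tilde m^{1/8},\qquad
\frac{n^{1/4}}{\varepsilon}\le\sqrt{\frac{\tilde m}{C_0}}.
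$$
For $C_0$ large in terms of $c_0$, these imply
$$
\frac{C(r+\log n)\log^4(n\tilde m)}{\delta_2^2}
\le\frac{9\cdot24^4\,C(c_0+4)}{\sqrt{C_0}}\,\tilde m\le\tilde m .
$$
The total failure probability is at most $2e^{-n}+10q/n^4$. ∎

### Remark: random $X$

The Gaussian variant [1, Theorem 3.5] follows by conditioning on $X$. There $x_k=Ub_k$ with independent $b_k\sim N(0,\Lambda_k)$. The average $\bar\Lambda=\frac1q\sum_k\Lambda_k$ has condition number $\bar\kappa$, and $\|\Lambda_k\|=O(\|\bar\Lambda\|)$. The hypotheses of that theorem imply $m\gtrsim\log n$ and $q\gtrsim\bar\kappa^2(r+\log n)$.

Facts 1 and 2, applied to the variables $(z^\top b_k)^2$, then give $\|\frac1q\sum_kb_kb_k^\top-\bar\Lambda\|\le\frac12\lambda_{\min}(\bar\Lambda)$, except with probability $2n^{-4}$. Coordinatewise Gaussian tail bounds give $\max_k\|b_k\|^2=O(r\|\bar\Lambda\|\log n)$, except with probability $2q/n^4$. Thus $\mu=O(\bar\kappa r\log n)$. The proof of Theorem 1 now applies with $\bar\kappa\log n$ in place of $\rho\kappa$, which is the condition on $mq$ assumed there.

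## References

1. N. Vaswani, S. Nayer and Y. C. Eldar, *Low-rank phase retrieval*, IEEE Trans. Signal Process. 65(15), 2017. arXiv:1608.04141.
2. Y. Chen and E. J. Candès, *Solving random quadratic systems of equations is nearly as easy as solving linear systems*. arXiv:1505.05114.
3. P. Netrapalli, P. Jain and S. Sanghavi, *Phase retrieval using alternating minimization*, NIPS 2013.
4. S. Nayer, P. Narayanamurthy and N. Vaswani, *Provable low rank phase retrieval*. arXiv:1902.04972.
5. S. Nayer and N. Vaswani, *Sample-efficient low rank phase retrieval*. arXiv:2006.06198.
6. S. Nayer and N. Vaswani, *Fast and sample-efficient federated low rank matrix recovery from column-wise linear and quadratic projections*. arXiv:2102.10217.
7. N. Vaswani, *Efficient federated low rank matrix recovery via alternating GD and minimization: a simple proof*. arXiv:2306.17782.
8. P. Chen, A. Fannjiang and G.-R. Liu, *Phase retrieval by linear algebra*. arXiv:1607.07484.
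9. Y. M. Lu and G. Li, *Phase transitions of spectral initialization for high-dimensional nonconvex estimation*. arXiv:1702.06435.
10. K.-C. Li, *On principal Hessian directions for data visualization and dimension reduction: another application of Stein's lemma*, J. Amer. Statist. Assoc. 87, 1992.
11. R. Vershynin, *Introduction to the non-asymptotic analysis of random matrices*. arXiv:1011.3027.
12. C. Davis and W. M. Kahan, *The rotation of eigenvectors by a perturbation. III*, SIAM J. Numer. Anal. 7, 1970.
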